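\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
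\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{tp}

\title{On elementarily indivisible graphs and symmetric indivisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A relational structure is \emph{indivisible} if, however its elements are colored red and blue, one color contains a copy of the whole structure. It is \emph{elementarily} indivisible if an elementary copy can always be found, and \emph{symmetrically} indivisible if a copy all of whose automorphisms extend can always be found. Meir showed that an elementarily indivisible structure need not be transitive or symmetrically indivisible and that, in an infinite language, it may be rigid. We show that for every infinite cardinal $\kappa$, every closed subgroup of $\sym(\kappa)$ is the automorphism group of an elementarily indivisible graph of cardinality $\kappa$, which is not symmetrically indivisible unless the group is trivial. In particular there are rigid elementarily indivisible graphs. We also construct an indivisible ultrahomogeneous structure with free amalgamation, in a finite ternary language, that is not symmetrically indivisible, and we prove that no such structure exists in a finite binary language. It follows that all Henson graphs are symmetrically indivisible.
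\end{abstract}

\maketitle

\section{Introduction}

Indivisibility is the one-dimensional case of the Ramsey theory of infinite structures. A relational structure $\cM$ is \emph{indivisible} if, whenever its elements are colored red and blue, one of the two colors contains a substructure isomorphic to $\cM$. The rational order and the random graph are easily seen to be indivisible. For the Henson graphs, that is, the generic $K_n$-free graphs, indivisibility is a theorem of Komj\'ath and R\"odl \cite{KoRo86} when $n=3$ and of El-Zahar and Sauer \cite{ElSa89} in general. Sauer \cite{Sa03,Sa20} has characterized the indivisible Fra\"iss\'e limits with free amalgamation in a finite language.

Building on work of Geschke and Kojman \cite{GeKo11}, Hasson, Kojman and Onshuus \cite{HKO11} studied two ways of asking more of the monochromatic copy.

\begin{definition}
A substructure $\cM'\subseteq\cM$ is \emph{symmetrically embedded} if each automorphism of $\cM'$ is the restriction of an automorphism of $\cM$.

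The structure $\cM$ is \emph{symmetrically indivisible} if each red--blue coloring admits a monochromatic copy of $\cM$ that is symmetrically embedded. It is \emph{elementarily indivisible} if each red--blue coloring admits a monochromatic copy of $\cM$ that is an elementary substructure.
\end{definition}

The random graph \cite{GeKo11}, the rational order and the triangle-free Henson graph \cite{HKO11} have both properties. It was asked in \cite{HKO11} whether an elementarily indivisible structure must be symmetrically indivisible, whether it must be homogeneous, and whether it can be rigid. Meir \cite{Me16} answered the first two questions in the negative by means of lexicographic products. His examples in a finite language use a relation of arity at least four, and his structure that is not symmetrically indivisible has infinitely many orbits. He later obtained a rigid example from an infinite lexicographic product \cite{Me22}, using infinitely many relation symbols. (The graph of \cite{Me15}, which is indivisible but not symmetrically so, is not elementarily indivisible.) These results lead to the following questions.

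\begin{question}\label{q:rigid}
Is there a rigid elementarily indivisible structure in a finite language? Which groups are automorphism groups of elementarily indivisible structures, and which already occur for graphs?
\end{question}

\begin{question}\label{q:hom}
Does indivisibility imply symmetric indivisibility for ultrahomogeneous structures in a finite relational language?
\end{question}

We answer both. In Section \ref{sec:product} we give a criterion for a lexicographic product indexed by the rationals to be elementarily indivisible. In Section \ref{sec:groups} we use it to prove that \emph{every closed subgroup $G$ of $\sym(\kappa)$ is the automorphism group of an elementarily indivisible graph of cardinality $\kappa$, which is not symmetrically indivisible if $G\neq 1$} (Theorem \ref{thm:groups}). Thus all three questions of \cite{HKO11} are settled by graphs, in every infinite cardinality. The statement cannot be extended to more groups, since the automorphism group of any structure on $\kappa$ is closed. The condition $G\neq1$ is needed, since a rigid indivisible structure is symmetrically indivisible.

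In Section \ref{sec:ternary} we answer Question \ref{q:hom} negatively: \emph{there is a Fra\"iss\'e limit with free amalgamation, in a finite language of arity three, that is elementarily but not symmetrically indivisible} (Theorem \ref{thm:ternary}). This structure is transitive and $\omega$-categorical, and it eliminates quantifiers. In Section \ref{sec:binary} we show that the arity is optimal among such limits: \emph{in a finite binary language, every indivisible Fra\"iss\'e limit with free amalgamation is symmetrically indivisible} (Theorem \ref{thm:binary}). This extends the theorem of \cite{HKO11} on the triangle-free graph to all Henson graphs, and it gives a positive answer to Question \ref{q:hom} for graphs. We do not know whether free amalgamation can be dropped from Theorem \ref{thm:binary}.

\subsection{Preliminaries}

Graphs are undirected and loopless, and subgraphs are induced. Permutation groups carry the topology of pointwise convergence. A countable structure is \emph{ultrahomogeneous} if every isomorphism between finite substructures extends to an automorphism. We use Fra\"iss\'e theory as presented in \cite[Section 7.1]{Hodges93}. As in \cite{Me16}, a complete theory is \emph{transitive} if it has only one $1$-type over $\emptyset$.

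\begin{definition}
A \emph{module} of a graph is a set $S$ of vertices such that each vertex outside $S$ is adjacent either to all of $S$ or to none of $S$. A graph with at least three vertices is \emph{prime} if its only module with more than one element is the whole vertex set.
\end{definition}

\begin{definition}
Two distinct elements of a relational structure are \emph{adjacent} if they occur together in a tuple of some relation. A set is \emph{irreducible} if its elements are pairwise adjacent. A class of structures has \emph{free amalgamation} if, for any two members $A,B$ that agree on $A\cap B$, the structure $A\cup B$ with no further relations is again a member.
\end{definition}

If a hereditary class $\cK$ of finite structures has free amalgamation, then a finite structure belongs to $\cK$ as soon as all its irreducible substructures do. This follows by induction on size, because a structure $C$ with nonadjacent elements $x,y$ is the free amalgam of $C\setminus\{x\}$ and $C\setminus\{y\}$.

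\section{A lexicographic product along the rationals}\label{sec:product}

The product in this section is a finitely supported form of the tree products of \cite{Me22}, and the use of dense subsets to prove indivisibility also comes from there. Our levels are densely ordered and are not named in the language. This allows us to place arbitrary elementary substructures of one factor on a sparse set of levels, where they will later serve as labels.

\begin{notation}
Let $\kappa$ be an infinite cardinal. Let $V$ be the set of functions $x:\bQ\to\kappa$ for which $\supp x=\{q: x(q)\neq0\}$ is finite, and let $\mathbf 0$ be the zero function. For $x\neq y$ let $\delta(x,y)$ be the least $q$ with $x(q)\neq y(q)$, and put $\delta(x,x)=\infty$.

A \emph{node of level $q$} is a pair $t=(u,q)$ with $u\in V$ and $\supp u\subseteq(-\infty,q)$. Its \emph{ball} and its \emph{children} are the sets
\[
B(t)=\{x: x(p)=u(p)\text{ for all }p<q\},\qquad B(t,\alpha)=\{x\in B(t): x(q)=\alpha\}
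\]
for $\alpha<\kappa$. We call $x(q)$ the \emph{direction} of $x\in B(t)$ at $t$. The \emph{branch} of $x$ consists of the nodes whose balls contain $x$; it has one node of each level. For $x\neq y$, the \emph{meet} $x\wedge y$ is the node of level $\delta(x,y)$ on the branches of $x$ and $y$.
\end{notation}

\begin{definition}
Suppose that each node $t$ carries a graph $\cN_t$ with vertex set $\kappa$. The \emph{product} of the family $(\cN_t)$ is the graph on $V$ in which distinct $x,y$ are adjacent if and only if their directions at $t=x\wedge y$ are adjacent in $\cN_t$.
\end{definition}

Fix a partition of $\bQ\setminus\bZ$ into two dense sets $Q_0,Q_1$. Put $\eps(q)=0$ for $q\in Q_0$ and $\eps(q)=1$ for $q\in Q_1\cup\bZ$. The aim of the section is the following theorem.

\begin{theorem}\label{thm:product}
Let $\cN^0,\cN^1$ be graphs on $\kappa$ whose theories are transitive. Suppose that the nodes with level in $Q_j$ carry $\cN^j$ for $j=0,1$, and that the graph at each node of integer level has an elementary embedding into $\cN^1$ fixing $0$. Then the product is elementarily indivisible.
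\end{theorem}

\subsection{Transfer of formulas}

Let $T_0,T_1$ be complete transitive theories of graphs. A \emph{$(T_0,T_1)$-product} is a product in which $\cN_t\models T_{\eps(q)}$ for every node $t$ of level $q$. The next lemma takes the place of the quantifier elimination theorem of \cite[Section 2]{Me16}.

\begin{definition}\label{def:approx}
Let $\bar x$ and $\bar y$ be tuples of equal length in two $(T_0,T_1)$-products, possibly of different cardinalities. We write $\bar x\approx_n\bar y$ if the following hold.
\begin{enumerate}[label=(\alph*)]
\item For all $i,j,k$, we have $\delta(x_i,x_j)\leq\delta(x_i,x_k)$ if and only if $\delta(y_i,y_j)\leq\delta(y_i,y_k)$.
\item Suppose $x_i\neq x_j$. Let $t=x_i\wedge x_j$ and $t'=y_i\wedge y_j$ have levels $q$ and $q'$, and let $K=\{k:x_k\in B(t)\}$. Then $\eps(q)=\eps(q')$, and the tuples $(x_k(q))_{k\in K}$ in $\cN_t$ and $(y_k(q'))_{k\in K}$ in $\cN_{t'}$ satisfy the same formulas of quantifier depth at most $n$.
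\end{enumerate}
\end{definition}

Condition (a) implies that $x_i=x_j$ exactly when $y_i=y_j$, and that the set $K$ in (b) equals $\{k:y_k\in B(t')\}$. Hence $\approx_n$ is symmetric.

\begin{lemma}\label{lem:transfer}
If $\bar x\approx_n\bar y$, then $\bar x$ and $\bar y$ satisfy the same formulas of quantifier depth at most $n$. In particular, any two $(T_0,T_1)$-products are elementarily equivalent.
\end{lemma}

\begin{proof}
The case $n=0$ follows from the definition of adjacency. By induction and symmetry, it suffices to show that if $\bar x\approx_{n+1}\bar y$, then for every $x$ there is $y$ with $\bar xx\approx_n\bar yy$. We may assume that $\bar x$ is nonempty and that $x$ does not occur in it. Choose $i$ so that $q=\delta(x,x_i)$ is as large as possible. Let $t=x\wedge x_i$ and $K=\{k:x_k\in B(t)\}$. By maximality, $x(q)\neq x_k(q)$ for all $k\in K$.

If $q=\delta(x_i,x_j)$ for some $j$, let $q'=\delta(y_i,y_j)$. Otherwise, use (a) and density to choose $q'$ with $\eps(q')=\eps(q)$ that has the same position among the values $\delta(y_i,y_k)$ as $q$ has among the values $\delta(x_i,x_k)$. Let $t'$ be the node of level $q'$ on the branch of $y_i$. Then $K=\{k:y_k\in B(t')\}$, and the tuples $(x_k(q))_{k\in K}$ and $(y_k(q'))_{k\in K}$ satisfy the same formulas of depth at most $n+1$. In the first case this is (b). In the second case both tuples are constant, and $\cN_t,\cN_{t'}$ have the same transitive theory.

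So there is a vertex $\beta$ of $\cN_{t'}$ such that the two tuples, extended by $x(q)$ and $\beta$ respectively, satisfy the same formulas of depth at most $n$. In particular $\beta\neq y_k(q')$ for $k\in K$. Take any $y\in B(t',\beta)$.

For $k\notin K$ we have $\delta(x,x_k)=\delta(x_i,x_k)<q$, and for $k\in K$ we have $\delta(x,x_k)=q$. The same statements hold for $y,\bar y,q'$. Moreover, for $k,l\in K$, the points $x_k,x_l$ have the same direction at $t$ exactly when $y_k,y_l$ have the same direction at $t'$. This gives (a) for the extended tuples. Condition (b) holds at $t$ by the choice of $\beta$. Every other meet from $\bar xx$ is already a meet from $\bar x$. Its ball contains $x$ only if it lies below $t$ on the branch of $x_i$, and then $x$ and $x_i$ have the same direction there. The same is true of $y$ and $y_i$, so (b) holds at these meets too.
\end{proof}

\subsection{Application to elementary indivisibility}

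\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $\cM$ be the product, and color it red and blue. Either every ball contains a red point, or some ball is entirely blue. In both cases there are a color class $D$ and a node $s$ such that $D$ meets every ball contained in $B(s)$. We construct an elementary embedding $f:\cM\to\cM$ with image in $D$.

For each node $t$ of level $q$, fix an elementary embedding $e_t:\cN_t\to\cN^{\eps(q)}$ with $e_t(0)=0$. By recursion on $|\supp u|$ we choose a point $f(u)\in D$ and a strictly increasing map
\[
h_u:\{q\in\bQ: \supp u\subseteq(-\infty,q)\}\longrightarrow\bQ
\]
such that $h_u(q)\in Q_{\eps(q)}$, and all values of $h_u$ lie above $\supp f(u)$ and above the level of $s$. Once $f(u)$ is chosen, such a map exists because $Q_0$ and $Q_1$ are dense. For a node $t=(u,q)$ we write $t^*=(f(u),h_u(q))$. This is a node, and it carries $\cN^{\eps(q)}$.

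Let $f(\mathbf 0)$ be any point of $D\cap B(s)$, and put $C_{\mathbf 0}=B(s)$. If $v\neq\mathbf 0$, let $q=\max\supp v$ and let $t=(u,q)$ be the node of level $q$ on the branch of $v$. Then $u$ has smaller support than $v$. Put
\[
C_v=B\bigl(t^*,e_t(v(q))\bigr)
\]
and choose $f(v)\in D\cap C_v$. Since $e_t(v(q))\neq0$, the level of $t^*$ lies in $\supp f(v)$. Hence $B((v,p)^*)\subseteq C_v$ for all nodes $(v,p)$, and the same holds for $v=\mathbf 0$. By induction $C_v\subseteq C_u\subseteq B(s)$. As $C_v$ contains a ball, the choice of $f(v)$ is possible.

We claim that for every node $t=(u,q)$ and every $\alpha<\kappa$,
\begin{equation}\label{eq:children}
f[B(t,\alpha)]\subseteq B(t^*,e_t(\alpha)).
\end{equation}
Let $x\in B(t,\alpha)$. If $\alpha\neq0$, let $v$ agree with $x$ up to and including level $q$ and vanish above it. Then $f(x)\in C_x\subseteq C_v=B(t^*,e_t(\alpha))$. If $\alpha=0$ and $x=u$, then $f(x)\in B(t^*,0)$ by the definition of $t^*$. If $\alpha=0$ and $x\neq u$, let $p$ be the least element of $\supp x$ above $q$. By the first case $f(x)\in B((u,p)^*)$, and this ball lies in $B(t^*,0)$ because $h_u(p)>h_u(q)$. This proves \eqref{eq:children}.

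Since each $e_t$ is injective, \eqref{eq:children} shows that $f$ is injective and that $f(x)\wedge f(y)=(x\wedge y)^*$ for $x\neq y$. So $\delta(x,y)=\delta(x,z)$ implies $\delta(f(x),f(y))=\delta(f(x),f(z))$. If $\delta(x,y)<\delta(x,z)$, then $x$ and $z$ lie in the same child of $x\wedge y$, and \eqref{eq:children} gives $\delta(f(x),f(y))<\delta(f(x),f(z))$. Finally, directions at $t$ are sent to directions at $t^*$ by the elementary map $e_t$. Therefore $\bar x\approx_n f(\bar x)$ for every $\bar x$ and $n$, and $f$ is elementary by Lemma \ref{lem:transfer}.
\end{proof}

\section{The existence of elementarily indivisible graphs with a given automorphism group}\label{sec:groups}

In this section we answer Question \ref{q:rigid}. The result is an elementarily indivisible version of the classical theorem that every group is the automorphism group of a graph (see \cite{Sab60}).

\begin{theorem}\label{thm:groups}
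There is a complete theory $T$ of graphs with the following property. For every infinite cardinal $\kappa$ and every closed subgroup $G$ of $\sym(\kappa)$, there is $\cM\models T$ of cardinality $\kappa$ such that
\begin{enumerate}[label=(\arabic*)]
\item $\cM$ is elementarily indivisible;
\item $\aut(\cM)\cong G$ as topological groups;
\item if $G\neq1$, then $\cM$ is not symmetrically indivisible.
\end{enumerate}
\end{theorem}

Throughout the section, $G$ is a closed group of permutations of a set $\Omega$ of cardinality $\kappa$. If $G\neq 1$, we fix an orbit $O\subseteq\Omega$ with at least two elements. If $G=1$, we put $O=\emptyset$.

\subsection{The factors}

The first factor is built by a tower construction going back to Henson \cite{Hen71}. Let $L_0=\Omega$, with $O$ a clique and no other edges. Given $L_0,\dots,L_n$, let the layer $L_{n+1}$ consist of one new vertex $v_{n,A}$ for each finite $A\subseteq L_0\cup\dots\cup L_n$, and let the neighbors of $v_{n,A}$ in $L_0\cup\dots\cup L_{n+1}$ be exactly the elements of $A$. Let $\cR$ be the union of the layers. It has cardinality $\kappa$, and $G$ acts on it by automorphisms through $gv_{n,A}=v_{n,g[A]}$.

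\begin{lemma}\label{lem:R}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item $\cR$ is a model of the theory of the random graph, and it is prime.
\item Every $G$-orbit in $\cR$ other than $O$ is an independent set.
\item An automorphism of $\cR$ that maps each $G$-orbit to itself is induced by an element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $A,B$ are disjoint and finite and $n$ is large, then $v_{n,A}$ is adjacent to all of $A$ and none of $B$. Now let $S$ be a module containing distinct vertices $a,b$, and let $c$ be a third vertex. Choose $z,z'\notin\{a,b,c\}$ adjacent to $a$ but not to $b$, with $c$ adjacent to $z$ but not to $z'$. Then $z,z'\in S$, and hence $c\in S$.

(2) Each orbit lies in one layer, and the only edges inside a layer are those of $O$.

(3) Such an automorphism $\sigma$ preserves each layer, so $\sigma v_{n,A}=v_{n,\sigma[A]}$. Given distinct $a_1,\dots,a_k\in\Omega$, consider $z=v_{1,A}$, where $A=\{v_{0,\{a_1,\dots,a_j\}}:1\leq j\leq k\}$. There is $g\in G$ with $\sigma z=gz$, and this forces $\sigma a_j=ga_j$ for all $j$. As $G$ is closed, $\sigma$ agrees with an element of $G$ on $\Omega$, and therefore on every layer.
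\end{proof}

The other factors are half graphs. For a linear order $I$, let $H(I)$ have vertices $a_i,b_i$ for $i\in I$, and an edge between $a_i$ and $b_j$ whenever $i\leq j$. For each ordinal $\alpha\leq\kappa$, let $I_\alpha$ be $(\kappa+\alpha)\times\bZ$, ordered lexicographically, and let $\cH_\alpha=H(I_\alpha)$.

\begin{lemma}\label{lem:H}
The graphs $\cH_\alpha$, for $\alpha\leq\kappa$, are prime, bipartite, pairwise nonisomorphic and of cardinality $\kappa$. Each is an elementary subgraph of $\cH_\kappa$, and their common theory is that of $H(\bZ)$, which is transitive.
\end{lemma}

\begin{proof}
Each $H(I)$ is connected and bipartite, and distinct vertices on one side have distinct neighborhoods. So a module with at least two elements meets both sides. It then contains all neighbors of each of its elements, and so it is the whole graph.

Inclusion of neighborhoods recovers the order $I$ on one side and its reverse on the other. Thus $H(I)$ determines $I$ up to reversal. The classes of elements at finite distance in $I_\alpha$ are ordered like $\kappa+\alpha$. These ordinals are distinct and infinite, so none is isomorphic to another or to the reverse of another.

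Discrete linear orders without endpoints have a complete theory, which eliminates quantifiers when the successor function is added. Hence $I_\alpha\preceq I_\kappa$ and $I_\alpha\equiv\bZ$. Since $H(I)$ is defined uniformly on two copies of $I$, we get $\cH_\alpha\preceq\cH_\kappa$ and $\cH_\alpha\equiv H(\bZ)$. The translations, together with the map $a_i\mapsto b_{-i}$, $b_i\mapsto a_{-i}$, generate a transitive group of automorphisms of $H(\bZ)$.
\end{proof}

Primeness lets us read the nodes off the graph. This is an instance of Gallai's modular decomposition \cite{Ga67}, and we include the proof.

\begin{lemma}\label{lem:modules}
Let $\cM$ be a product of prime graphs $\cN_t$.
\begin{enumerate}[label=(\arabic*)]
\item For $x\neq y$, the smallest module of $\cM$ containing $x$ and $y$ is $B(x\wedge y)$.
\item For each prime subgraph $P\subseteq\cM$ there is a node $t$ such that $P\subseteq B(t)$ and the elements of $P$ have distinct directions at $t$.
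\end{enumerate}
\end{lemma}

\begin{proof}
Balls and children are modules, by the definition of the product.

(1) Let $S$ be a module containing $x,y$, and let $t=x\wedge y$. The directions at $t$ of the elements of $S\cap B(t)$ form a module of $\cN_t$ with at least two elements. So $S$ meets every child of $t$. In a prime graph each vertex has both a neighbor and a non-neighbor. Hence each $z\in B(t)$ has both a neighbor and a non-neighbor in $S\setminus\{z\}$, and so $z\in S$.

(2) Let $t$ be the meet of two elements of $P$. Then $P\cap B(t)$ is a module of $P$ with at least two elements, so it equals $P$. Each $P\cap B(t,\alpha)$ is a proper module of $P$, so it has at most one element.
\end{proof}

\subsection{The automorphism group}

Identify the vertex sets of $\cR$ and of each $\cH_\alpha$ with $\kappa$. We do this so that $0$ stands for the $G$-fixed vertex $v_{0,\emptyset}$ in $\cR$, and for the vertex $a_{(0,0)}$ in $\cH_\alpha$. Fix $q_0\in Q_0$ and let $t_0=(\mathbf 0,q_0)$. Let $g\in G$ act on $V$ as follows. It fixes all points outside $B(t_0)$. In a point $x\in B(t_0)$, it replaces the value $x(q_0)$ by its image under $g$ in $\cR$, and leaves the other values unchanged. Choose $\lambda:V\to\kappa$ such that $\lambda(x)=\lambda(y)$ if and only if $x$ and $y$ are in the same $G$-orbit. Let $\cM$ be the product of the graphs
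\[
\cN_{(u,q)}=\begin{cases}
\cR & \text{if } q\in Q_0,\\
\cH_\kappa & \text{if } q\in Q_1,\\
\cH_{\lambda(u)} & \text{if } q\in\bZ.
\end{cases}
\]

\begin{proof}[Proof of Theorem \ref{thm:groups}, parts (1) and (2)]
The graph $\cM$ has cardinality $\kappa$. By Lemmas \ref{lem:R} and \ref{lem:H} and Theorem \ref{thm:product}, it is elementarily indivisible. By Lemma \ref{lem:transfer}, its theory $T$ depends on neither $G$ nor $\kappa$.

An element $g\in G$ fixes the nodes of level at most $q_0$. It sends a node $(u,q)$ with $q>q_0$ to $(gu,q)$, which carries the same graph. It changes directions only at $t_0$, where it acts as an automorphism of $\cR$. So $G$ acts on $\cM$ by automorphisms. There is a $G$-equivariant injection of $\Omega$ into $V$, and each point of $V$ is fixed by the pointwise stabilizer of some finite subset of $\Omega$. Hence $G\to\aut(\cM)$ is a topological embedding. It remains to show that it is onto.

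Let $\sigma\in\aut(\cM)$. By Lemma \ref{lem:modules}(1), $\sigma$ permutes the balls, hence the nodes, and it preserves meets. Two distinct points of $B(t)$ lie in different children of $t$ exactly when their meet is $t$. So $\sigma$ maps children of $t$ to children of $\sigma t$, and induces an isomorphism $\cN_t\to\cN_{\sigma t}$. It also maps the branch of $x$ onto the branch of $\sigma x$, preserving the order given by inclusion of balls.

Above $\supp x$, the nodes on the branch of $x$ are the pairs $(x,q)$. Therefore $\lambda(x)$ is the unique $\alpha<\kappa$ such that copies of $\cH_\alpha$ occur at arbitrarily high levels of this branch. Here we use Lemma \ref{lem:H} and the fact that $\cR$ is not bipartite. It follows that $\lambda(\sigma x)=\lambda(x)$, that is, $\sigma x\in Gx$ for every $x$.

In particular, $\sigma$ fixes all points outside $B(t_0)$ and changes points of $B(t_0)$ only at $q_0$. The automorphism of $\cR$ that it induces at $t_0$ maps each $G$-orbit to itself. By Lemma \ref{lem:R}(3), this automorphism comes from some $g\in G$, and then $\sigma=g$.
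\end{proof}

\subsection{Failure of symmetric indivisibility}

When $O$ is infinite, the coloring below adapts the triangular coloring of \cite[Section 4]{Me16}.

\begin{proof}[Proof of Theorem \ref{thm:groups}, part (3)]
Suppose $G\neq1$. Let $\mu=|O|$, enumerate $O=\{o_i:i<\mu\}$, and put
\[
Y=\{x\in B(t_0):x(q_0)\in O\}.
\]
By part (2) and Lemma \ref{lem:R}(2), the orbits of $\aut(\cM)$ that contain an edge are exactly those contained in $Y$. Each of them is a clique with one point in each direction $o_i$ at $t_0$.

Let $f:\cM\to\cM$ be any embedding whose image is symmetrically embedded. Then $f$ maps each orbit of $\aut(\cM)$ into an orbit. Hence it maps each orbit in $Y$ into an orbit in $Y$. We define a coloring, not depending on $f$, for which $f[\cM]$ is not monochromatic.

If $\mu$ is finite, color the points of $B(t_0,o_0)$ red and all others blue. The image of $f$ contains a whole orbit in $Y$, and this orbit has both colors.

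Suppose $\mu$ is infinite. Define a weight $w:\cR\to\mu$ by $w(o_i)=i$ and $w(z)=n$ for $z\in L_n\setminus O$. A clique of $\cR$ contains at most one element of each $L_n\setminus O$. Hence
\begin{equation}\label{eq:weight}
\text{the weights in a clique of $\cR$ of cardinality $\mu$ are unbounded in $\mu$.}
\end{equation}
Recall that the vertex set of $\cR$ is $\kappa$. For $x\in Y$ let $h(x)=\max\{w(x(q)):q>q_0\}$, which is a maximum of finitely many values. Color $x\in Y$ red if $x(q_0)=o_i$ and $h(x)\leq i$. Color all other points of $\cM$ blue.

The function $h$ is constant on each orbit in $Y$, so each such orbit has fewer than $\mu$ blue points. Thus $f[\cM]$ is not blue.

Suppose $f[\cM]$ is red. Choose a node carrying $\cR$ whose ball lies in $B(t_0,o_0)$, and pick one point from each of its children. These points form a copy $P\subseteq Y$ of $\cR$. Apply Lemma \ref{lem:modules}(2) to $f[P]\subseteq Y$, obtaining a node $t$ of level $q$ with $B(t)\subseteq B(t_0)$. We have $t\neq t_0$, since $O$ is a clique and $f[P]$ is not. So $q>q_0$, and all points of $f[P]$ have the same value $o_i$ at $q_0$. Their directions at $t$ form a copy of $\cR$ in $\cN_t$. Thus $\cN_t$ is not bipartite, so $\cN_t=\cR$. These directions include a clique of cardinality $\mu$, and all have weight at most $i$ because $f[P]$ is red. This contradicts \eqref{eq:weight}.
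\end{proof}

\begin{corollary}
For every group $G$ and every infinite $\kappa\geq|G|$, there is an elementarily indivisible graph of cardinality $\kappa$ with automorphism group $G$. In particular, there is a rigid elementarily indivisible graph of every infinite cardinality.
\end{corollary}

\begin{proof}
Left multiplication on the first coordinate realizes $G$ as a closed subgroup of $\sym(G\times\kappa)$.
\end{proof}

\section{An ultrahomogeneous structure that is not symmetrically indivisible}\label{sec:ternary}

The colorings of Section \ref{sec:groups} exploit the presence of many orbits. In this section we answer Question \ref{q:hom} with a transitive example. Coloring a vertex according to its first neighbor in an enumeration is a standard way to prove divisibility (see \cite{ElSa93,Sa03}). We use it to force a symmetry of the copy that no automorphism of the whole structure can extend. For other obstructions to extending automorphisms in Fra\"iss\'e limits, see \cite{KSW25}.

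\begin{definition}
Let $\cK$ be the class of finite structures $(A,E_0,E_1,R)$ such that:
\begin{itemize}
\item $E_0$ and $E_1$ are disjoint graph relations on $A$;
\item $R$ is a ternary relation, invariant under cyclic permutations, and $R(x,y,z)$ implies that $\{x,y,z\}$ is an $E_0$-triangle or an $E_1$-triangle;
\item for each such triangle, exactly one of $R(x,y,z)$ and $R(x,z,y)$ holds.
\end{itemize}
\end{definition}

So $R$ gives a cyclic orientation to every triangle whose three edges are of the same kind. A triangle in a free amalgam lies in one of the two sides. Hence $\cK$ is a Fra\"iss\'e class with free amalgamation.

\begin{theorem}\label{thm:ternary}
The Fra\"iss\'e limit $\cM$ of $\cK$ is elementarily indivisible and is not symmetrically indivisible.
\end{theorem}

We need one general observation.

\begin{lemma}\label{lem:baire}
Let $\cM'$ be symmetrically embedded in a countable relational structure $\cM$, and let $W\subseteq\cM$ be finite. There is a finite set $F$ with $W\cap\cM'\subseteq F\subseteq\cM'$ such that, for every $g\in\aut(\cM')$ fixing $F$ pointwise, $g\cup\mathrm{id}_W$ is an automorphism of the substructure $\cM'\cup W$.
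\end{lemma}

\begin{proof}
Let $H$ consist of those $g\in\aut(\cM')$ that fix $W\cap\cM'$ pointwise and for which $g\cup\mathrm{id}_W$ is an automorphism of $\cM'\cup W$. This is a closed subgroup of the Polish group $\aut(\cM')$. Choose an extension $\hat g\in\aut(\cM)$ of each $g\in\aut(\cM')$. If $\hat g$ and $\hat h$ agree on $W$, then $h^{-1}g\in H$. There are only countably many maps $W\to\cM$, so $H$ has countable index. By the Baire category theorem, $H$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Color $\cM$ red and blue. If every nonalgebraic $1$-type over a finite set has a red realization, we can embed $\cM$ in the red part one element at a time. Otherwise, some nonalgebraic type $p$ over a finite set $F$ has only blue realizations. Take a disjoint copy $\cM^*$ of $\cM$, and let every element of $\cM^*$ have the quantifier-free type of $p$ over $F$. Orient arbitrarily the $E_0$-triangles and $E_1$-triangles with two vertices in $\cM^*$ and one in $F$. The resulting structure on $F\cup\cM^*$ has all its finite substructures in $\cK$, so it embeds in $\cM$ over $F$. The image of $\cM^*$ is blue. Thus $\cM$ is indivisible. Being ultrahomogeneous in a finite relational language, it eliminates quantifiers, so it is elementarily indivisible.

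Now enumerate $\cM=\{v_n:n<\omega\}$. The \emph{first neighbor} of $x$ is the element $v_n$ adjacent to $x$ with $n$ least. Give $x$ the color $i\in\{0,1\}$ if it is joined to its first neighbor by an $E_i$-edge. Suppose that $\cM'$ is a symmetrically embedded copy of $\cM$ of color $i$. Choose $a=v_m\in\cM'$, let $W=\{v_0,\dots,v_m\}$, and let $F$ be given by Lemma \ref{lem:baire}. Note that $a\in F$.

Extend $F$ by two new vertices $x,y$, with
\[
E_i(x,y),\qquad E_{1-i}(a,x),\qquad E_{1-i}(a,y)
\]
and no other new edges. The only new triangle is $\{a,x,y\}$, which has edges of both kinds. So the extension belongs to $\cK$, and exchanging $x$ and $y$ is an automorphism of it. As $\cM'$ is a Fra\"iss\'e limit of $\cK$, we may take $x,y\in\cM'\setminus F$, and some $g\in\aut(\cM')$ fixes $F$ pointwise and exchanges $x$ and $y$.

Since $a$ is a neighbor of $x$, the first neighbor $w$ of $x$ lies in $W$. Since $x$ has color $i$, we have $E_i(w,x)$. The automorphism $g\cup\mathrm{id}_W$ of $\cM'\cup W$ fixes $w$ and exchanges $x$ and $y$. Hence $E_i(w,y)$ holds, and $R(w,x,y)$ is equivalent to $R(w,y,x)$. This is impossible in the $E_i$-triangle $\{w,x,y\}$.
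\end{proof}

\section{Symmetric indivisibility in binary languages}\label{sec:binary}

In this section we show that the ternary relation in Theorem \ref{thm:ternary} cannot be avoided.

\begin{theorem}\label{thm:binary}
Let $\cM$ be a countably infinite ultrahomogeneous structure in a finite language of relations of arity at most two, and suppose that $\age(\cM)$ has free amalgamation. If $\cM$ is indivisible, then it is symmetrically indivisible.
\end{theorem}

Fix such an indivisible $\cM$, and let $\cK=\age(\cM)$. All one-element substructures of $\cM$ are isomorphic. Call a structure \emph{admissible} if all its finite substructures lie in $\cK$. By a \emph{type} over a finite set $S$ we mean the quantifier-free type $\tp(x/S)$ of an element $x\notin S$ in an admissible structure containing $S$. Every type over a finite subset of $\cM$ is realized in $\cM$.

\subsection{Ranks and good families}

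Let $p$ be a type over $S$ and let $B\in\cK$. Because the language is binary, there is a unique structure $S\oplus_pB$ on the disjoint union of $S$ and $B$ that extends both and in which every element of $B$ realizes $p$. The \emph{rank} of $p$ is
\[
\rho(p)=\{B\in\cK:S\oplus_pB\in\cK\}.
\]
For $S\subseteq\cM$, this is the age of the set of realizations of $p$ in $\cM$, which is Sauer's definition. We use the following part of his characterization of indivisibility.

\begin{fact}[{\cite{Sa03}; see also \cite{Sa20}}]\label{fact:linear}
If a countable ultrahomogeneous structure with free amalgamation in a finite binary language is indivisible, then the ranks of its types are linearly ordered by inclusion.
\end{fact}

If $p$ is a type over $S\subseteq S'$, its \emph{free extension} to $S'$ is the type that extends $p$ and has no adjacency to $S'\setminus S$.

\begin{lemma}\label{lem:ranks}
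Let $p$ be a type over a finite set $S\subseteq\cM$. Its free extensions have rank $\rho(p)$. For every rank $r\subseteq\rho(p)$, it has an extension of rank $r$ over a finite subset of $\cM$.
\end{lemma}

\begin{proof}
If $p'$ is the free extension to $S'$, then $S'\oplus_{p'}B$ is the free amalgam of $S'$ and $S\oplus_pB$ over $S$. This gives the first statement. For the second, let $r=\rho(q)$, with $q$ a type over $F\subseteq\cM$. By free amalgamation and ultrahomogeneity, we may assume that $F$ is disjoint from $S$ and that no element of $F$ is adjacent to one of $S$. Then $(S\cup F)\oplus_{p\cup q}B$ is the free amalgam of $S\oplus_pB$ and $F\oplus_qB$ over $B$. So $p\cup q$ is a type of rank $\rho(p)\cap r=r$.
\end{proof}

Now fix a red--blue coloring of $\cM$. The next definition and lemma are a variant of the selection of types in the indivisibility proofs of \cite{ElSa89,Sa03}.

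\begin{definition}
A family $\fG$ of types over finite subsets of $\cM$ is \emph{good} for a color if, for every $p\in\fG$:
\begin{enumerate}[label=(G\arabic*)]
\item $p$ has a realization of that color;
\item every extension of $p$ of rank $\rho(p)$ belongs to $\fG$;
\item for every rank $r\subseteq\rho(p)$, some extension of $p$ of rank $r$ belongs to $\fG$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
For one of the two colors there is a good family containing a type of rank $\cK$.
\end{lemma}

\begin{proof}
Let $\fB$ be the union of all families that are good for blue. It is itself good for blue. Let $\fR$ consist of the types that have no extension of the same rank in $\fB$. The type over $\emptyset$ has rank $\cK$, and it either belongs to $\fR$ or has an extension of rank $\cK$ in $\fB$. So it suffices to show that $\fR$ is good for red.

Let $p\in\fR$; in particular $p\notin\fB$. Condition (G2) is immediate. If $p$ had no red realization, then its extensions would form a family good for blue, by Lemma \ref{lem:ranks}. This proves (G1).

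Suppose (G3) fails for a rank $r\subseteq\rho(p)$. Then each extension of $p$ of rank $r$ has a further extension of rank $r$ in $\fB$. Let $\fE$ be the set of extensions of $p$ whose rank contains $r$. By Lemma \ref{lem:ranks}, each $q\in\fE$ has an extension $q^*\in\fB$ of rank $r$. We check that $\fB\cup\fE$ is good for blue. Let $q\in\fE$. Condition (G1) follows from the existence of $q^*$, and (G2) is clear. For (G3), let $r'\subseteq\rho(q)$ be a rank. If $r\subseteq r'$, any extension of $q$ of rank $r'$ lies in $\fE$. Otherwise $r'\subseteq r$ by Fact \ref{fact:linear}, and $q^*$ has an extension of rank $r'$ in $\fB$. Hence $p\in\fE\subseteq\fB$, a contradiction.
\end{proof}

\subsection{The symmetric copy}

We first build a symmetric embedding that does not depend on the coloring. We then move it into one color by a back-and-forth argument. Let $\cU$ be a copy of $\cM$.

\begin{definition}
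Let $\cU\cup W$ be an admissible structure, where $W$ is finite and disjoint from $\cU$. A finite set $A\subseteq\cU$ \emph{supports} $W$ if any two elements of $\cU\setminus A$ with the same type over $A$ have the same type over $A\cup W$. If some $A$ supports $W$, we call $\cU\cup W$ a \emph{supported extension}.
\end{definition}

A finite subset of $\cU$ containing a support is again a support. If $A$ supports $W$ and $x\in\cU\setminus A$, then
\begin{equation}\label{eq:rank}
\rho(\tp(x/A\cup W))=\rho(\tp(x/A)).
\end{equation}
Indeed, each $B\in\rho(\tp(x/A))$ has a copy in $\cU$ consisting of realizations of $\tp(x/A)$, and all of these realize $\tp(x/A\cup W)$. The other inclusion is trivial.

A supported extension is determined over $\cU$ by finitely much data, so there are countably many up to isomorphism over $\cU$. They are closed under deleting elements of $W$, and under free amalgamation over a common supported extension. Fra\"iss\'e's construction therefore gives a countable admissible structure $\cN\supseteq\cU$ such that, for every finite $W\subseteq\cN\setminus\cU$:
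\begin{enumerate}[label=(N\arabic*)]
\item $\cU\cup W$ is a supported extension;
\item every supported extension containing $\cU\cup W$ as a substructure embeds in $\cN$ over $\cU\cup W$.
\end{enumerate}

\begin{lemma}\label{lem:symmetric}
$\cU$ is symmetrically embedded in $\cN$.
\end{lemma}

\begin{proof}
Let $g\in\aut(\cU)$, and consider the isomorphisms $\cU\cup W\to\cU\cup W'$ that extend $g$, where $W,W'\subseteq\cN\setminus\cU$ are finite. Transporting a supported extension along such a map gives a supported extension, since $g$ carries supports to supports. By (N1) and (N2), these maps form a back-and-forth system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Let $\fG$ be given by Lemma \ref{lem:good}, and say that it is good for red. By Lemma \ref{lem:symmetric}, it suffices to find an isomorphism $\cN\to\cM$ that maps $\cU$ into the red part.

An \emph{approximation} is an embedding $\vphi:A\cup W\to\cM$, with $A\subseteq\cU$ and $W\subseteq\cN\setminus\cU$ finite, such that
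\begin{itemize}
\item $A$ supports $W$, and $\vphi[A]$ is red;
\item $\vphi(\tp(x/A\cup W))\in\fG$ for every $x\in\cU\setminus A$.
\end{itemize}
To see that approximations exist, take $p\in\fG$ of rank $\cK$ over a set $F$. The structure on $\cU\cup F$ in which every element of $\cU$ realizes $p$ is admissible, and $\emptyset$ supports $F$. Embed it in $\cN$ over $\cU$, and let $\vphi$ be the inverse of this embedding on the image of $F$.

We show that an approximation $\vphi:A\cup W\to\cM$ can be extended in three ways.

\smallskip\noindent\emph{Step 1: adding $a\in\cU\setminus A$ to the domain.}
Put $A'=A\cup\{a\}$. Partition $\cU\setminus A'$ into the classes $X_1,\dots,X_k$ of elements with the same type over $A'$, and choose $x_j\in X_j$. Let
\[
p_j=\vphi(\tp(x_j/A\cup W))\in\fG,\qquad r_j=\rho(\tp(x_j/A')).
\]
By \eqref{eq:rank}, $r_j\subseteq\rho(p_j)$. Let $S_0=\vphi[A\cup W]$. For $j=1,\dots,k$ in turn, the free extension of $p_j$ to $S_{j-1}$ lies in $\fG$, by (G2) and Lemma \ref{lem:ranks}. By (G3), it extends to a type in $\fG$ of rank $r_j$ over some finite $S_j\supseteq S_{j-1}$. Let $q_j$ be the free extension of this last type to $S_k$, and let $D_j=S_j\setminus S_{j-1}$. Then $q_j\in\fG$, it extends $p_j$, it has rank $r_j$, and it has no adjacency to $D_l$ for $l\neq j$.

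The free extension of $\vphi(\tp(a/A\cup W))$ to $S_k$ also lies in $\fG$. Let $b$ be a red realization of it. Take a set $W^*$ of new points, and extend $\vphi$ to a bijection
\[
\psi:A'\cup W\cup W^*\longrightarrow S_k\cup\{b\}\qquad\text{with }\psi(a)=b.
\]
Extend the structure $\cU\cup W$ to $\cU\cup W\cup W^*$ by requiring that $\psi$ be an isomorphism, and that
\[
\psi(\tp(x/A\cup W\cup W^*))=q_j\qquad\text{for all }x\in X_j.
\]
This agrees with the given structure on $\cU\cup W$, by the choice of $b$ and because $q_j$ extends $p_j$.

We check that the new structure is admissible. Let $C$ be a finite irreducible subset. If $C$ lies in $\cU\cup W$ or in the domain of $\psi$, then $C\in\cK$. Otherwise $C$ contains some $w\in W^*$, say with $\psi(w)\in D_j$. The element $w$ is adjacent neither to $a$ nor to any element of $X_l$ with $l\neq j$. So $C\subseteq A\cup W\cup W^*\cup B$, where $B=C\cap X_j$. Now $B\in r_j=\rho(q_j)$, and $C$ embeds in $S_k\oplus_{q_j}B$. Hence $C\in\cK$.

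The set $A'$ supports $W\cup W^*$, so by (N2) we may assume $W^*\subseteq\cN$. For $x\in X_j$, the type $\psi(\tp(x/A'\cup W\cup W^*))$ extends $q_j$ and has rank $r_j$ by \eqref{eq:rank}. It lies in $\fG$ by (G2). Thus $\psi$ is an approximation.

\smallskip\noindent\emph{Step 2: adding $w\in\cN\setminus\cU$ to the domain.}
After finitely many applications of Step 1, we may assume that $A$ contains a support of $\{w\}$, and so supports $W\cup\{w\}$. If $w\notin W$, send $w$ to any realization of $\vphi(\tp(w/A\cup W))$ in $\cM$. For each $x\in\cU\setminus A$, the new type of $x$ extends the old one and has the same rank, by \eqref{eq:rank}. By (G2), we obtain an approximation.

\smallskip\noindent\emph{Step 3: adding $v\in\cM$ to the range.}
Suppose that $v$ is not in the range. Add to $\cU\cup W$ a new point $w$ that realizes $\vphi^{-1}(\tp(v/\vphi[A\cup W]))$ and is adjacent to no element of $\cU\setminus A$. The result is a free amalgam over $A\cup W$, so it is admissible, and $A$ supports $W\cup\{w\}$. By (N2) we may assume $w\in\cN$. Send $w$ to $v$. As in Step 2, this gives an approximation.

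\smallskip
Since $\cN$ and $\cM$ are countable, these steps produce a chain of approximations whose union is an isomorphism $\cN\to\cM$. It maps $\cU$ into the red part.
\end{proof}

\begin{corollary}
Every countably infinite ultrahomogeneous graph that is indivisible is symmetrically indivisible. In particular, the $K_n$-free Henson graph is symmetrically indivisible for every $n\geq3$.
\end{corollary}

\begin{proof}
Both properties are preserved by passing to the complement. By the theorem of Lachlan and Woodrow \cite{LW80}, up to complementation such a graph is the random graph, a Henson graph, or a disjoint union of $m$ cliques of size $n$, with $m,n\leq\omega$. The first two kinds have free amalgamation and are indivisible (the Henson graphs by \cite{KoRo86,ElSa89}), so Theorem \ref{thm:binary} applies.

A graph of the third kind is divisible if $1<m<\omega$, by coloring exactly one clique red, and if $1<n<\omega$, by coloring exactly one vertex of each clique red. Complete and edgeless graphs are clearly symmetrically indivisible. This leaves $m=n=\omega$. There, some color occurs infinitely often in each of infinitely many cliques. In each of these cliques, choose an infinite and coinfinite subset of that color. The union of the chosen sets is a symmetrically embedded copy.
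\end{proof}

\end{document}
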